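\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Cutting corners in Regge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In first order Regge calculus the dihedral angles are independent variables which couple to the edge lengths through the triangle areas. We show that no action with such a coupling can have exactly the Regge solutions on every triangulation. For 4--simplices of constant non-zero curvature we construct a first order action that does, and that needs no constraints. Its angle variables belong to the spherical tetrahedra cut off at the corners of the simplices. The equivalence holds for all non-degenerate Euclidean geometries and, in the absence of null faces, also in Lorentzian signature. We further prove that for any curvature two 4--simplices with acute triangles and the same ten areas are congruent. This gives an explicit region in which the earlier actions are exact as well.
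\end{abstract}

\maketitle

\section{Introduction}

Regge calculus \cite{Regge} describes gravity in terms of the edge lengths of a triangulation. Its action involves the dihedral angles, which are complicated functions of these lengths. In the continuum the analogous complication is removed by the Palatini action, in which the connection is an independent variable. The first and second order theories are equivalent because the equation for the connection has exactly one solution for every non-degenerate metric. One would like the same property in the discrete theory, in particular for quantization, where any additional stationary point can contribute to the semiclassical limit.

Barrett \cite{Barrett} constructed a first order action for flat simplices, with independent dihedral angles and one constraint per 4--simplex. Bahr and Dittrich \cite{BD} showed that the constraint can be dropped if one uses simplices whose curvature matches the cosmological constant \cite{BDimproved}. In both cases the equations for the angles only say that two 4--simplices, one defined by the angles and one by the lengths, have the same ten areas. By an example of Tuckey, reported in \cite{Barrett}, such simplices need not be congruent. Barrett therefore pointed out that there may be extra stationary points, and excluded them in an unspecified neighbourhood of the equilateral simplices. The same caveat is made in \cite{BD}.

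This ambiguity has since been studied mainly for area Regge calculus \cite{BRW}, whose first order versions \cite{ADH} rely on a local inversion of the areas. A flat 4--simplex with ten equal areas is regular \cite{PMcMullen}, but numerical work \cite{AB} finds 64 complex length assignments for generic areas, and several of these can be Euclidean simplices. A different line of work uses holonomies as independent variables \cite{CDM,Khatsymovsky,YDMZ}. There the torsion free holonomies solve the connection equations, but we are not aware of a proof that they are the only solutions.

Here we remove the ambiguity. The idea is that the directions pointing into a 4--simplex at one of its vertices form a spherical tetrahedron, which we call a corner. The variables conjugate to the dihedral angles of a tetrahedron are its edge lengths, and these do determine it. For curved simplices the Gauss--Bonnet formula turns the Regge action into a sum over corners. Giving each corner its own dihedral angles then yields an unconstrained first order action that is equivalent to Regge calculus on the whole configuration space. The action of \cite{BD} is its restriction to a subspace.

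In section \ref{areas} we show that a coupling through areas always produces extra solutions. Section \ref{corners} contains the new action and the proof of equivalence. We replace the lengths by angles in section \ref{angles} and treat Lorentzian signature in section \ref{lorentz}. In section \ref{acute} we prove that the earlier actions are exact if all triangles are acute. We conclude in section \ref{conc}. The geometric relations that we need are collected in appendix \ref{app}.

\section{First order formulations based on areas}\label{areas}

We consider a triangulated compact 4--manifold made of non-degenerate simplices of curvature $\kappa=\Lambda/3$. The signature is Euclidean except in section \ref{lorentz}. If there is a boundary, its edge lengths are fixed. The Regge action is \cite{BDimproved}
\begin{equation}\label{SR}
S_R[l]=\sum_t a_t\,\epsilon_t+3\kappa\sum_\sigma V_\sigma ,\quad
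\epsilon_t=\beta_t-\sum_{\sigma\supset t}\theta^\sigma_t .
\end{equation}
Here $a_t$ is the area of the triangle $t$, $V_\sigma$ the volume of the 4--simplex $\sigma$ and $\theta^\sigma_t$ its interior dihedral angle at $t$. We set $\beta_t=2\pi$ for bulk triangles and $\beta_t=\pi$ for boundary triangles. By the Schl\"afli identity (\ref{schl4}) the equations of motion are
\begin{equation}\label{eomR}
\sum_{t\supset e}\frac{\partial a_t}{\partial l_e}\,\epsilon_t=0
\end{equation}
for all bulk edges $e$. For $\kappa\neq0$ the first order action of \cite{BD} is
\begin{equation}\label{SA}
S_A[l,\theta]=\sum_t a_t(l)\,\epsilon_t(\theta)+3\kappa\sum_\sigma V_\sigma(\theta^\sigma),
\end{equation}
and its variation with respect to the angles gives
\begin{equation}\label{eomA}
a_t(\theta^\sigma)=a_t(l).
\end{equation}

To see that this is too weak, we build Tuckey's example into a solution. It is convenient to use the squared chords
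\begin{equation}\label{chord}
x_e=\frac{2}{\kappa}\big(1-c_\kappa(l_e)\big),\qquad c_\kappa(l)=\cos(\sqrt\kappa\,l),
\end{equation}
with $x_e=l_e^2$ for $\kappa=0$. By (\ref{df}), the derivative of the area of a triangle with respect to $x_3$ has the sign of $x_1+x_2-x_3$.

In the space of curvature $\kappa$, place vertices $1$ and $2$ on a geodesic, at distance $h$ on either side of a point $O$. In the orthogonal hyperplane through $O$ take a regular tetrahedron $(3456)$ with centre $O$ and small circumradius $\rho$. The four simplices $(12ijk)$, with $i,j,k\in\{3,4,5,6\}$, triangulate a bipyramid. The only bulk edge is $(12)$. The bulk triangles are the four triangles $(12i)$, and each lies in three simplices. Their deficit angles vanish, so the lengths $l$ of this configuration solve (\ref{eomR}).

Write $y=x_{12}$ and $b=x_{1i}=x_{2i}$. From $c_\kappa(l_{1i})=c_\kappa(h)c_\kappa(\rho)$ we find
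\begin{equation}
y-2b=\frac4\kappa\,c_\kappa(h)\big(c_\kappa(\rho)-c_\kappa(h)\big),
\end{equation}
which has the sign of $h-\rho$. At fixed $b$ the common area $a$ of the bulk triangles has a strict maximum at $y=2b$. Choose $h\ne\rho$ close to $\rho$. Then there is a value $y^*$ on the other side of $2b$ with the same area, and $y^*\to2b$ as $h\to\rho$. Replacing $y$ by $y^*$ gives lengths $l^*$ with the same boundary data and the same areas as $l$. Since non-degeneracy is an open condition, $l^*$ again defines four simplices.

The lengths $l^*$ do not solve (\ref{eomR}). To see this, let $M$ be the midpoint of $(12)$. The segments $Mi$, $Mj$, $Mk$ are orthogonal to $(12)$ and enclose equal angles $\varphi$. The dihedral angle $\theta$ at $(12i)$ is thus the angle of an equilateral spherical triangle with side $\varphi$,
\begin{equation}
\cos\theta=\frac{\cos\varphi}{1+\cos\varphi}.
\end{equation}
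If $y$ grows at fixed boundary lengths, these segments get shorter, so $\varphi$ and $\theta$ grow strictly. Hence $\theta\neq2\pi/3$ at $y^*$. The left hand side of (\ref{eomR}) equals $4(2\pi-3\theta)\,da/dl_{12}$, and neither factor vanishes at $y^*$.

Now let $F(a_t(l),\psi)$ be any differentiable action in which the lengths enter only through the areas. The further variables $\psi$ are arbitrary and may include Lagrange multipliers. On our triangulation the equations of motion are
\begin{equation}
\frac{\partial F}{\partial\psi}=0,\qquad
\frac{da}{dl_{12}}\,\sum_{i=3}^6\frac{\partial F}{\partial a_{(12i)}}=0 .
\end{equation}
If $(l,\psi)$ solves them, the sum vanishes, because $da/dl_{12}\neq0$ at $y$. As $l$ and $l^*$ have the same areas, $(l^*,\psi)$ solves them too.

\emph{Thus, for every $\kappa$, an action that depends on the lengths only through the areas either misses the Regge solution $l$ or admits the non-solution $l^*$.} The second alternative applies to (\ref{SA}) and to the action of \cite{Barrett}. The ambiguity therefore changes the set of lengths that solve the theory, and it does so arbitrarily close to a regular constant curvature solution.

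\section{A first order formulation with corner angles}\label{corners}

The angles must therefore couple to more than the areas. One could force equivalence by adding $\sum(\theta-\theta(l))^2$ to $S_R[l]$, but this keeps the functions $\theta(l)$ that a first order action is meant to avoid. We will instead use the 2d angles $\alpha_{v,t}$, where $\alpha_{v,t}$ is the angle of the triangle $t$ at its vertex $v$. Like the area, it depends only on the three edges of $t$. In sections \ref{corners} to \ref{lorentz} we assume $\kappa\ne0$.

The corner $(\sigma,v)$ is the set of unit tangent vectors at $v$ that point into $\sigma$. For either sign of $\kappa$ it is a tetrahedron in the unit 3--sphere. Its six edges correspond to the triangles $t$ with $v\in t\subset\sigma$. The edge $t$ has length $\alpha_{v,t}$ and dihedral angle $\theta^\sigma_t$. We denote the volume of the corner by $\Omega_{\sigma,v}$.

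Areas and 4--volumes are given by the classical formulas (see appendix \ref{appvol})
\begin{align}
\kappa\,a_t&=\sum_{v\in t}\alpha_{v,t}-\pi,\label{GB2}\\
3\kappa^2V_\sigma&=2\sum_{v\in\sigma}\Omega_{\sigma,v}-\pi\sum_{t\subset\sigma}\theta^\sigma_t+4\pi^2 .\label{GB4}
\end{align}
When we insert both into (\ref{SR}), the terms $\pi\theta^\sigma_t$ cancel and we obtain
\begin{equation}\label{links}
\kappa S_R=\sum_v\Big[\sum_{t\ni v}\alpha_{v,t}\,\epsilon_t+2\sum_{\sigma\ni v}\Omega_{\sigma,v}\Big]+K .
\end{equation}
The constant is $K=4\pi^2N_4-\pi\sum_t\beta_t$, where $N_d$ counts the $d$--simplices.\footnote{On a closed manifold the Euler characteristic is $\chi=N_0-N_2/2+N_4$, so $K=4\pi^2(\chi-N_0)$. Equation (\ref{links}) is then a rearrangement of the Gauss--Bonnet theorem for cone manifolds, see \cite{CMS,CMcMullen}. For the round 4--sphere each bracket is $4\pi^2$, and one recovers $\kappa S_R=3\kappa^2V=8\pi^2$.} The bracket is the 3d Regge action of the link of $v$, built from spherical tetrahedra.

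We now pass to first order in each link separately. Every corner gets six independent variables $\vartheta^{\sigma,v}_t$. They range over the open set of dihedral angles of spherical tetrahedra, that is, their angle Gram matrix is positive definite. They obey no constraints, and the three copies of $\theta^\sigma_t$ at the three vertices of $t$ are unrelated. Of the lengths we require only that every triangle exists and is non-degenerate. The action is
\begin{align}
\kappa S[l,\vartheta]={}&\sum_v\sum_{t\ni v}\alpha_{v,t}(l)\,\epsilon_{v,t}(\vartheta)\nonumber\\
&+2\sum_\sigma\sum_{v\in\sigma}\Omega(\vartheta^{\sigma,v})+K,\label{S}
\end{align}
where $\epsilon_{v,t}=\beta_t-\sum_{\sigma\supset t}\vartheta^{\sigma,v}_t$. The function $\Omega(\vartheta)$ is the volume of a spherical tetrahedron, which is known in closed form in terms of dilogarithms \cite{Murakami}.

Our main result is the following. \emph{On any triangulation, $(l,\vartheta)$ is a stationary point of (\ref{S}) if and only if the lengths $l$ define non-degenerate 4--simplices, $\vartheta^{\sigma,v}_t=\theta^\sigma_t(l)$ for all corners, and $l$ solves the Regge equations (\ref{eomR}). In this case $S=S_R[l]$.}

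To prove it we first vary the angles. Let $\alpha_t(\vartheta)$ be the edge lengths of the spherical tetrahedron with dihedral angles $\vartheta$. The 3d Schl\"afli identity (\ref{schl3}) gives
\begin{equation}\label{eomC}
\alpha_t(\vartheta^{\sigma,v})=\alpha_{v,t}(l)
\end{equation}
for the six triangles of each corner.

Suppose that (\ref{eomC}) holds for one corner $(\sigma,v)$. Place this tetrahedron in the unit tangent sphere at a point of the space of curvature $\kappa$. Follow the geodesics through its four vertices for the distances $l_{vi}$. The starting point and the four endpoints span a non-degenerate 4--simplex. By (\ref{eomC}), each of its triangles at $v$ has two sides and the enclosed angle as prescribed by $l$. Hence the remaining six edges also have the prescribed lengths. So $\sigma$ exists with the lengths $l$, and the tetrahedron we started from is its corner at $v$. It follows that
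\begin{equation}\label{sol}
\vartheta^{\sigma,v}_t=\theta^\sigma_t(l).
\end{equation}
Conversely, if $\sigma$ exists, then (\ref{sol}) solves (\ref{eomC}). The equations for the angles thus have exactly one solution if all 4--simplices exist, and none otherwise.

Varying a bulk length gives
\begin{equation}\label{eoml}
\sum_{t\supset e}\sum_{v\in t}\frac{\partial\alpha_{v,t}}{\partial l_e}\,\epsilon_{v,t}=0 .
\end{equation}
On (\ref{sol}) we have $\epsilon_{v,t}=\epsilon_t(l)$ for all three vertices of $t$. By (\ref{GB2}) the sum over $v$ then equals $\kappa\,\epsilon_t\,\partial a_t/\partial l_e$, so (\ref{eoml}) is the Regge equation. Finally (\ref{links}) gives $S=S_R$. This completes the proof.

Note that the inequalities for tetrahedra and 4--simplices did not have to be imposed on the lengths. They follow from the equations of motion.

The equivalence also holds for the linearized theory. The Hessian of $\kappa S$ in the angles consists of one block $\partial\alpha_t/\partial\vartheta_{t'}$ per corner. Each block is invertible and has signature $(3,3)$ everywhere, see appendix \ref{app}. The angles can therefore be eliminated around any solution, which leaves the Hessian of $S_R$. For (\ref{SA}) the corresponding block $\partial a_t/\partial\theta_{t'}$ is singular in some configurations, for instance at $h=\rho$ in the example above.

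To recover (\ref{SA}), restrict (\ref{S}) to $\vartheta^{\sigma,v}_t=\theta^\sigma_t$, where $\theta^\sigma$ are the angles of some 4--simplex of curvature $\kappa$. Then (\ref{GB2}) and (\ref{GB4}) give $S=S_A$. Varying only within this subspace yields the sum of the three equations (\ref{eomC}) that belong to a triangle. This sum is the area condition (\ref{eomA}), which explains the extra solutions.

\section{A formulation with 2d angles and corner angles}\label{angles}

The lengths appear in (\ref{S}) only through the 2d angles, so we can use these as variables instead. Assign to each triangle three angles, ranging over the open set of angles of triangles of curvature $\kappa$. For the edge $e$ opposite the angle $\alpha_3$ of $t$, the value of $c_\kappa(l_e)$ is
\begin{equation}
c^t_e(\alpha)=\frac{\cos\alpha_3+\cos\alpha_1\cos\alpha_2}{\sin\alpha_1\sin\alpha_2}.
\end{equation}
For each bulk edge choose one adjacent triangle $t(e)$ and set $C^t_e=c^t_e-c^{t(e)}_e$ for the other adjacent triangles. For a boundary edge set $C^t_e=c^t_e-c_\kappa(l_e)$ for all adjacent triangles. With multipliers $\lambda^t_e$ the action is
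\begin{equation}\label{Sangle}
\kappa S=\sum_{v,t}\alpha_{v,t}\,\epsilon_{v,t}+2\sum_{\sigma,v}\Omega(\vartheta^{\sigma,v})+\sum_{e,t}\lambda^t_eC^t_e+K .
\end{equation}

The three $c^t_e$ of a triangle are global coordinates on its space of angles. In these coordinates the constraints are affine and independent. Their solutions are exactly the length assignments allowed in (\ref{S}). By the Lagrange multiplier rule and section \ref{corners}, \emph{the stationary points of (\ref{Sangle}), including the multipliers, correspond one to one to the Regge solutions.}

In comparison, the first order angle formulation of \cite{BD} inherits the ambiguity of (\ref{eomA}). The formulation there with 4d angles alone has $15N_4$ constraints for $10N_4$ variables on a closed manifold, so its multipliers are not determined.

\section{A formulation with Lorentzian signature}\label{lorentz}

Write de Sitter space ($\kappa>0$) or anti de Sitter space ($\kappa<0$) as the quadric $\kappa\,\eta(X,X)=1$ in $\mathbb R^5$. A simplex is the radial projection of the convex hull of five linearly independent points $X_i$ of the quadric, where $\kappa\,\eta(X,X)>0$ on this hull. It is described by the Gram matrix
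\begin{equation}
G_{ij}=\kappa\,\eta(X_i,X_j)=1-\tfrac12\kappa\,x_{ij},
\end{equation}
and the signed squared chords $x_e$ replace the lengths. We assume that no face is null, so that no principal minor of $G$ vanishes. We fix the signs of these minors for each simplex, that is, we work in an arbitrary but fixed causal sector.

Angles, areas and volumes are defined by analytic continuation, following the idea used for flat simplices in \cite{Sorkin,ADP}. Appendix \ref{applor} gives the definitions. It shows that (\ref{GB2}), (\ref{GB4}) and both Schl\"afli identities remain true. Hence so do (\ref{eomR}) and (\ref{links}), with $S_R$ now the complex Lorentzian Regge action.

The corner of $\sigma$ at $v$ is described by the $4\times4$ matrix
\begin{equation}\label{schur}
(G/v)_{ij}=G_{ij}-G_{iv}G_{vj}/G_{vv},\qquad i,j\neq v .
\end{equation}
Its angles do not change under $\gamma\to D\gamma D$ with $D$ positive and diagonal, so we normalize the diagonal entries of such matrices to $\pm1$. As the independent variable of a corner we take any normalized real symmetric $4\times4$ matrix $\gamma$ whose principal minors have the same signs as those of $G/v$. These matrices form an open subset of $\mathbb R^6$. The action is again (\ref{S}), with $\vartheta_t=\vartheta_t(\gamma)$ and $\Omega=\Omega(\gamma)$.

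\emph{In every causal sector the stationary points of this action correspond one to one to the solutions of the Lorentzian Regge equations, and the two actions agree on them.}

Indeed, taking the inverse and normalizing is an involution. So the six off-diagonal entries of the normalized $\gamma^{-1}$ are coordinates for $\gamma$. Each $\cos\vartheta_t$ is a fixed phase times one of these entries, and $\sin\vartheta_t\neq0$ because the principal minors do not vanish. The six differentials $d\vartheta_t$ are therefore linearly independent over $\mathbb C$, and varying $\gamma$ gives (\ref{eomC}).

The cosines of the two sides of (\ref{eomC}) are the off-diagonal entries of $\gamma$ and of the normalized $G/v$, multiplied by phases. These phases depend only on the signs of the diagonal entries, and so they agree. Thus the normalized $G/v$ is the unique solution for $\gamma$. The variation of the $x_e$ then gives the Regge equations exactly as in (\ref{eoml}).

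\section{A formulation with acute triangles}\label{acute}

We return to Euclidean signature, allow any real $\kappa$, and ask where ten angles per simplex suffice. Call a triangle acute if its squared chords satisfy $x_i<x_j+x_k$ for all three edges, and non-obtuse if $x_i\le x_j+x_k$. For $\kappa=0$ these are the usual notions.

\emph{Let $\sigma$ and $\sigma'$ be 4--simplices of curvature $\kappa$, such that all triangles of $\sigma$ are acute and all triangles of $\sigma'$ are non-obtuse. If corresponding triangles have equal areas, then corresponding edges have equal lengths. Moreover the Jacobian $\partial a_t/\partial l_e$ is invertible at $\sigma$.}

The proof rests on a statement about linear equations. Suppose that each triangle $t$ of a 4--simplex carries three positive weights $W_{e,t}$, one for each of its edges, and that each weight is smaller than the sum of the other two. We claim that the ten equations
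\begin{equation}\label{linear}
\sum_{e\subset t}W_{e,t}\,z_e=0
\end{equation}
imply $z=0$.

Assume first that three edges at one vertex have $z\ge0$, say $z_{12},z_{13},z_{14}\geq0$. The triangles $(1ij)$ give $z_{23},z_{24},z_{34}\le0$. The triangle $(234)$ forces these three to vanish, and then $z_{12}=z_{13}=z_{14}=0$ as well. By the triangles $(ij5)$, any two of $z_{15},\dots,z_{45}$ now either both vanish or have opposite signs. This is possible only if all of them vanish. So $z=0$, and the same follows if three edges at a vertex have $z\le0$.

For $z\neq0$ every vertex must therefore have exactly two positive and two negative edges, as in the familiar colouring of five points without a monochromatic triangle. Let $(12)$ be an edge with the smallest $|z_e|$. Changing the sign of $z$ if necessary, we have $z_{12}<0$. Two of $z_{13},z_{14},z_{15}$ are positive, and so are two of $z_{23},z_{24},z_{25}$. Hence there is a vertex $i$ with $z_{1i},z_{2i}>0$. The equation for the triangle $(12i)$ gives
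\begin{align}
W_{12}|z_{12}|&=W_{1i}z_{1i}+W_{2i}z_{2i}\nonumber\\
&\ge(W_{1i}+W_{2i})|z_{12}|>W_{12}|z_{12}| .
\end{align}
This contradiction proves the claim.

To apply it we use the function $f(x_1,x_2,x_3)$ of appendix \ref{apparea}. For a triangle, $f$ is a function of the area with positive derivative. In the variables $u_e=\ln\big(x_e/(4-\kappa x_e)\big)$, equation (\ref{df}) becomes
\begin{equation}\label{w}
w_3:=\frac{\partial f}{\partial u_3}=\frac{x_3\,(x_1+x_2-x_3)}{8\sqrt P},
\end{equation}
with $P=\prod_i(4-\kappa x_i)$. It follows that
\begin{equation}\label{wtri}
w_1+w_2-w_3=\frac{(x_3+x_1-x_2)(x_3+x_2-x_1)}{8\sqrt P}.
\end{equation}
For an acute triangle the $w_i$ are thus positive and satisfy the strict triangle inequalities. For a non-obtuse triangle the weak inequalities hold. A null vector $\delta u$ of the Jacobian at $\sigma$ solves (\ref{linear}) with $W=w$, so it vanishes.

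For the global statement we join $\sigma$ to $\sigma'$ by the straight line $u(\tau)=u+\tau(u'-u)$, $0\le\tau\le1$. This line may pass through obtuse triangles, so we modify $f$ there. Put
\begin{equation}
\hat x_i=\min(x_i,\,x_j+x_k),\qquad \hat f(x)=f(\hat x).
\end{equation}
At most one of the three entries is changed, and $\hat x$ is non-obtuse. If $x_3>x_1+x_2$, then $\partial f/\partial x_3$ vanishes at $\hat x$. By the chain rule $\hat f$ is therefore continuously differentiable, with $\partial\hat f/\partial u_i=w_i(\hat x)$ everywhere.

At both ends of the line $\hat f=f$. Equality of the areas of $t$ in $\sigma$ and $\sigma'$ then gives (\ref{linear}), with $z=u'-u$ and
\begin{equation}
W_{e,t}=\int_0^1 w_{e,t}\big(\hat x(\tau)\big)\,d\tau .
\end{equation}
The integrands satisfy the weak inequalities for all $\tau$ and the strict ones near $\tau=0$. So the $W_{e,t}$ satisfy the strict ones, and $u'=u$. This completes the proof.

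As a consequence, \emph{if both the lengths and the angles in (\ref{SA}) are restricted to simplices with acute triangles, the stationary points are exactly the Regge solutions with acute triangles.} The same holds for the action of \cite{Barrett}. Its equations state that a suitably scaled flat simplex with the angles $\theta^\sigma$ has the areas $a_t(l)$. The result also selects a single smooth branch for the action of area Regge calculus, on the set of areas that come from such simplices.

The bound cannot be relaxed to allow slightly obtuse triangles. In the example of section \ref{areas} the boundary triangles are acute for small $\rho$ and $h$ near $\rho$. The bulk triangles are acute for one of $l$ and $l^*$, and obtuse by an arbitrarily small amount for the other.

The acute region does contain triangulations of flat space. Give the standard triangulation of the hypercubic lattice the metric $\delta_{\mu\nu}-1/5$. An edge that is a sum of $n$ basis vectors then has squared length $n(5-n)/5$. All triangles have squared sides proportional to $(4,4,6)$ or $(4,6,6)$, and these are acute.

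\section{Conclusion}\label{conc}

We have shown that a coupling through areas always leaves first order Regge calculus with extra solutions on some triangulations. For curved simplices, the action (\ref{S}) removes them without introducing constraints. As in the Palatini theory, the equations for the independent angles have a unique solution, and what remains are the second order equations. With ten angles per simplex the equivalence holds if all triangles are acute, and this includes flat simplices.

The corner action has its limits. It uses thirty angles per simplex. It relies on (\ref{GB2}) and (\ref{GB4}), and is therefore specific to four dimensions and to $\kappa\neq0$. In Lorentzian signature we had to exclude null faces, and the formulation with angles alone still needs gluing constraints.

For quantization it may be useful that (\ref{links}) contains only 3d Regge actions of spherical tetrahedra. These actions govern the asymptotics of the quantum $6j$ symbol \cite{TW}. This suggests a 4--simplex amplitude made of five such symbols, with spins given by the 2d angles and restricted by the constraints of section \ref{angles}. Whether it leads to a useful state sum is an open question.

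\appendix

\section{Geometric relations in simplices}\label{app}

For a simplex in the unit sphere, the length Gram matrix has the cosines of the edge lengths as off-diagonal entries. The angle Gram matrix has the entries $-\cos\theta_{ij}$, where $\theta_{ij}$ is the angle between the facets opposite the vertices $i$ and $j$. Both have unit diagonal, and both range over all positive definite matrices with unit diagonal. Each is the normalized inverse of the other \cite{AVS}. The map from dihedral angles to edge lengths is therefore a diffeomorphism between connected open sets.

The Schl\"afli identities \cite{Milnor} for a spherical tetrahedron and for a 4--simplex of curvature $\kappa$ are
\begin{align}
2\,\delta\Omega&=\sum_t\alpha_t\,\delta\vartheta_t,\label{schl3}\\
3\kappa\,\delta V&=\sum_t a_t\,\delta\theta_t .\label{schl4}
\end{align}
The matrix $\partial\alpha_t/\partial\vartheta_{t'}$ is thus symmetric and invertible, so its signature is constant. Consider the tetrahedron with only right angles, where both Gram matrices are the identity. There the variation of an edge length equals the variation of the dihedral angle at the opposite edge. The three pairs of opposite edges give the signature $(3,3)$.

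\subsection{The volume in terms of the corners}\label{appvol}

Equation (\ref{GB2}) is the angle excess formula. Equation (\ref{GB4}) is a form of the reduction of even dimensional volumes due to Schl\"afli and Poincar\'e \cite{AVS}. We derive it to fix the constants. From (\ref{schl4}), (\ref{GB2}) and (\ref{schl3}) we get
\begin{align}
3\kappa^2\delta V&=\sum_t\Big(\sum_{v\in t}\alpha_{v,t}-\pi\Big)\delta\theta_t\nonumber\\
&=2\sum_v\delta\Omega_v-\pi\sum_t\delta\theta_t .
\end{align}
So $3\kappa^2V-2\sum_v\Omega_v+\pi\sum_t\theta_t$ is locally constant.

For $\kappa>0$ the space of simplices is connected, and we evaluate the constant on the simplex with only right angles. There $\kappa^2V=\pi^2/12$, $\Omega_v=\pi^2/8$ and $\theta_t=\pi/2$, which gives $4\pi^2$. For $\kappa<0$ we shrink the simplex to a point by a dilation in the Klein model. Its volume tends to zero and its angles tend to those of a flat simplex. The same limit is reached by shrinking spherical simplices, so the constant is again $4\pi^2$.

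\subsection{The area in terms of the chords}\label{apparea}

With $c_i=c_\kappa(l_i)$, Euler's formula for the area of a spherical or hyperbolic triangle reads
\begin{equation}
\cos\frac{\kappa a}{2}=\frac{1+c_1+c_2+c_3}{\sqrt{2\prod_i(1+c_i)}}=\frac{8-\kappa\sum_ix_i}{\sqrt P},
\end{equation}
where $P=\prod_i(4-\kappa x_i)$. We define
\begin{equation}
f(x)=\frac1{\kappa^2}\Big(1-\frac{8-\kappa\sum_ix_i}{\sqrt P}\Big)
\end{equation}
for all $x_i>0$ with $4-\kappa x_i>0$, whether or not a triangle with these chords exists. For $\kappa=0$ we take the limit, $f=(2\sum_{i<j}x_ix_j-\sum_ix_i^2)/128$, which is $a^2/8$ by Heron's formula. Since $0<|\kappa|a<2\pi$ for $\kappa\ne0$, we have $df/da>0$ for every triangle. Differentiation gives, for all $\kappa$,
\begin{equation}\label{df}
\frac{\partial f}{\partial x_3}=\frac{x_1+x_2-x_3}{2(4-\kappa x_3)\sqrt P}.
\end{equation}

\subsection{Continuation to Lorentzian simplices}\label{applor}

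Let $\mathcal D_n$ be the convex set of complex symmetric $n\times n$ matrices with positive definite real part. For $A\in\mathcal D_n$ and $z\ne0$ we have ${\rm Re}(\bar z^TAz)>0$, so no principal minor of $A$ vanishes. Principal submatrices again have positive definite real part. So does the inverse, since ${\rm Re}(A^{-1})=A^{-1}({\rm Re}A)\bar A^{-1}$. The same then holds for the matrix $A/v$ defined as in (\ref{schur}), because its inverse is a principal submatrix of $A^{-1}$.

We can therefore define holomorphic functions on $\mathcal D_n$ by
\begin{align}
e^{i\angle_{ij}(A)}&=\frac{A_{ij}+i\sqrt{A_{ii}A_{jj}-A_{ij}^2}}{\sqrt{A_{ii}}\sqrt{A_{jj}}},\\
\omega(A)&=\sqrt{\det A}\int(\xi^TA\,\xi)^{-n/2}\,d\xi .
\end{align}
The integral runs over $\xi_i\geq0$, $\sum_i\xi_i=1$, with $d\xi=d\xi_1\cdots d\xi_{n-1}$. The branches are fixed on real $A$, where $\angle_{ij}$ and $\omega$ are the edge lengths and the volume of the spherical simplex spanned by vectors with Gram matrix $A$.

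For a corner $A\in\mathcal D_4$ the edge lengths are $\angle_{ij}(A)$, the dihedral angles are $\pi-\angle_{ij}(A^{-1})$, and $\Omega=\omega(A)$. For a 4--simplex $A\in\mathcal D_5$ the corners are $A/v$ and the dihedral angles are again $\pi-\angle_{ij}(A^{-1})$. We put $\kappa^2V=\omega(A)$ and $\kappa a_t=\omega(A_t)$, where $A_t$ is the $3\times3$ block belonging to $t$. The relations (\ref{GB2}), (\ref{GB4}), (\ref{schl3}) and (\ref{schl4}) hold for real $A$, and so does invariance under $A\to DAD$ for positive diagonal $D$. By analyticity they hold on the whole domain.

Now let $B$ be a real symmetric matrix without vanishing principal minors, such as $G$ or $\gamma$. With $s={\rm sgn}\,\kappa$, we define its angles and volumes as the limits of these functions at $A=\mu\mathbf 1+isB$ for $\mu\downarrow0$. The functions are homogeneous of degree zero, so this is the usual prescription $B-is\mu\mathbf 1$.

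The limits exist. On a small ball around $isB$ the principal minors of $A$ and $A^{-1}$ do not vanish, so all angles extend holomorphically to this ball. The closed form (\ref{schl3}) then extends $\Omega$, and (\ref{GB2}) and (\ref{GB4}) extend $a_t$ and $V$. All the identities therefore hold for the limits, including those that involve variations. Since $A/v$ tends to $is(G/v)$, the corner angles of $G$ are those assigned to the matrix $G/v$.

It remains to identify the continued areas and volumes. For $B=G$ or $B=G_t$ we have $\xi^TB\xi>0$ on the domain of integration. If $B$ has $q$ negative eigenvalues, the limit of $\omega$ is
\begin{equation}
(-is)^q\sqrt{|\det B|}\int(\xi^TB\,\xi)^{-n/2}\,d\xi .
\end{equation}
Apart from the phase, this is $|\kappa|^{(n-1)/2}$ times the geometric volume of the face. For spacelike triangles, timelike triangles and 4--simplices we have $q=0,1,1$ in de Sitter space and $q=2,1,3$ in anti de Sitter space. In both cases $a_t$ is the geometric area for a spacelike triangle. The area of a timelike triangle and the volume $V$ are $-i$ times their geometric values. So (\ref{SR}) continues to the Lorentzian Regge action, up to the usual overall factor $-i$.

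\begin{thebibliography}{99}

\bibitem{Regge} T.~Regge, General relativity without coordinates, Nuovo Cim. {\bf 19} (1961) 558.

\bibitem{Barrett} J.~W.~Barrett, First order Regge calculus, Class. Quant. Grav. {\bf 11} (1994) 2723, arXiv:hep-th/9404124.

\bibitem{BD} B.~Bahr and B.~Dittrich, Regge calculus from a new angle, arXiv:0907.4325.

\bibitem{BDimproved} B.~Bahr and B.~Dittrich, Improved and perfect actions in discrete gravity, arXiv:0907.4323.

\bibitem{BRW} J.~W.~Barrett, M.~Ro\v cek and R.~M.~Williams, A note on area variables in Regge calculus, arXiv:gr-qc/9710056.

\bibitem{ADH} S.~K.~Asante, B.~Dittrich and H.~M.~Haggard, The degrees of freedom of area Regge calculus: dynamics, non-metricity, and broken diffeomorphisms, arXiv:1802.09551.

\bibitem{PMcMullen} P.~McMullen, Simplices with equiareal faces, Discrete Comput. Geom. {\bf 24} (2000) 397.

\bibitem{AB} S.~K.~Asante and T.~Brysiewicz, Solving the area-length systems in discrete gravity using homotopy continuation, arXiv:2402.17080.

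\bibitem{CDM} M.~Caselle, A.~D'Adda and L.~Magnea, Regge calculus as a local theory of the Poincar\'e group, Phys. Lett. B {\bf 232} (1989) 457.

\bibitem{Khatsymovsky} V.~M.~Khatsymovsky, Towards the consistent perturbative expansion in discrete gravity, arXiv:2601.02181.

\bibitem{YDMZ} R.~Yan, Y.~Ding, Y.~Ma and C.~Zhang, Dynamics of Regge calculus with torsion, arXiv:2610.00593.

\bibitem{CMS} J.~Cheeger, W.~M\"uller and R.~Schrader, On the curvature of piecewise flat spaces, Commun. Math. Phys. {\bf 92} (1984) 405.

\bibitem{CMcMullen} C.~T.~McMullen, The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces, Amer. J. Math. {\bf 139} (2017) 261.

\bibitem{Murakami} J.~Murakami, Volume formulas for a spherical tetrahedron, arXiv:1011.2584.

\bibitem{Sorkin} R.~D.~Sorkin, Lorentzian angles and trigonometry including lightlike vectors, arXiv:1908.10022.

\bibitem{ADP} S.~K.~Asante, B.~Dittrich and J.~Padua-Arg\"uelles, Complex actions and causality violations: applications to Lorentzian quantum cosmology, arXiv:2112.15387.

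\bibitem{TW} Y.~U.~Taylor and C.~T.~Woodward, $6j$ symbols for $U_q(\mathfrak{sl}_2)$ and non-Euclidean tetrahedra, Selecta Math. {\bf 11} (2005) 539.

\bibitem{AVS} D.~V.~Alekseevskij, E.~B.~Vinberg and A.~S.~Solodovnikov, Geometry of spaces of constant curvature, in \emph{Geometry II}, Encyclopaedia Math. Sci. {\bf 29} (Springer, 1993).

\bibitem{Milnor} J.~Milnor, The Schl\"afli differential equality, in \emph{Collected Papers}, Vol.~1 (Publish or Perish, 1994).

\end{thebibliography}

\end{document}
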